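\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}

\title{Gauss sums and isometries of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For distinct odd primes $p$ and $q$, Borodzik, Grabowski, Kr\'ol and Marchwicka determined which non-degenerate
symmetric forms over $\Z_{p^k}$ have an isometry of order $q^r$, and which have one that fixes only the zero vector.
We give a short elementary proof of their theorem. The obstruction is one congruence for a Gauss sum, and
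the isometries are built from one $2\times 2$ matrix.
\end{abstract}
\maketitle

\section{Introduction}
A link in $S^3$ is periodic if it is carried to itself by a non-trivial rotation of finite order whose axis misses the link.
The rotation lifts to the cyclic branched covers and induces isometries of their linking forms.
Naik \cite{Naik} used these isometries to obstruct periodicity. Borodzik, Grabowski, Kr\'ol and Marchwicka \cite{BGKM}
sharpened her obstruction by means of a purely algebraic theorem. Our purpose is to prove that theorem by elementary means.

Throughout, $p\neq q$ are odd primes, $k>0$, and $\Z_N=\Z/N\Z$. We write $\chi$ for the Legendre symbol modulo $p$,
and apply it also to units of $\Z_{p^k}$.

\begin{definition}\label{def:basic}
Let $[q|p]$ be the least $m>0$ with $p^m\equiv\pm1\pmod q$, and let $\eta(q)=\pm1$ be the sign that occurs.

A \emph{$p^k$-form} is a free $\Z_{p^k}$-module $B$ of finite rank with a symmetric bilinear form
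$\beta\colon B\times B\to\Z_{p^k}$ that is non-degenerate, that is, whose Gram determinant $\det B$ is a unit.
The \emph{index} of a form of even rank $2h$ is
\[\epsilon(B)=\chi\bigl((-1)^h\det B\bigr).\]
\end{definition}
This is the index $\epsilon_1\epsilon_2$ of \cite[Definition 3.5]{BGKM}, where $\epsilon_1=\chi(\det B)$ and $\epsilon_2=\chi(-1)^h$.

\begin{theorem}[{\cite[Theorem 1.3]{BGKM}}]\label{thm:main}
Let $B$ be a $p^k$-form of rank $n>0$ and let $r>0$. Let $q^s$ be the highest power of $q$ dividing $p^{2[q|p]}-1$, and put
$\wt r=\max(r-s,0)$.
\begin{itemize}
\item[(a)] $B$ has an isometry of order $q^r$ if and only if either $n>2[q|p]q^{\wt r}$, or $n=2[q|p]q^{\wt r}$ and
$\epsilon(B)=\eta(q)$.
\item[(b)] $B$ has an isometry of order $q^r$ fixing only $0$ if and only if $n=2[q|p]d$ and $\epsilon(B)=\eta(q)^d$
for some integer $d\ge q^{\wt r}$.
\end{itemize}
\end{theorem}

In Section~\ref{sec:forms} we reduce to $k=1$ by averaging. Sections~\ref{sec:gauss} and~\ref{sec:free} show that a cyclic
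group of order $N>2$ can act on a non-zero $p$-form $B$ by isometries, freely away from $0$, exactly when
\begin{equation}\label{eq:key}
\rank B=2h\text{ is even}\quad\text{and}\quad p^h\equiv\epsilon(B)\pmod N.
\end{equation}
In Section~\ref{sec:proof} we take $N=q^r$ and $N=q$ and obtain both parts of Theorem~\ref{thm:main} together.
Section~\ref{sec:example} contains an example.

We know of two earlier routes to Theorem~\ref{thm:main}.
\begin{itemize}
\item The proof in \cite[Sections 3--8]{BGKM} uses the orders of the finite orthogonal groups, the lifting of
isometries from $\Z_p$ to $\Z_{p^k}$, Weir's description \cite{Weir} of the Sylow subgroups, and the orders
of elements in iterated wreath products.
\item One can also start from the classification of conjugacy classes of isometries, given over fields by G.~E.~Wall \cite{GEWall}
and Milnor \cite{Milnor}. Kn\"otzele and M\"oller \cite{KM} recently carried it out over $\Z_{p^k}$ and more general local rings,
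for orders prime to $p$, and specialized it to fixed-point-free isometries; see also \cite[Section 5]{GR} for such actions.
This yields much more information. It requires factoring minimal polynomials, lifting the factors, classifying Hermitian modules
and computing Witt classes.
\end{itemize}
The proof below uses none of these tools. Beyond linear algebra and basic facts on finite fields, it quotes only the textbook
identities~\eqref{eq:gauss} for quadratic Gauss sums. It has no separate cases for the two values of $\eta(q)$, or for $r<s$ and $r\ge s$.
The saving comes from using~\eqref{eq:key} twice: it is the obstruction, and it also identifies the form that we construct,
so the index of that form never has to be computed.

The individual devices are classical. Counting along the orbits of a cyclic group, as in Section~\ref{sec:gauss}, is the idea
of V.-A.~Lebesgue's proof of quadratic reciprocity, see \cite{Castryck}. Congruences for Gauss sum invariants of periodic $3$-manifolds
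appear in \cite[Section 5]{Chbili}. The model in Section~\ref{sec:free} is the usual transfer of a norm form or of a
hyperbolic plane, compare \cite{Huppert,Milnor}, written in one formula for both. Reducing modulo $p$, splitting off a fixed
subspace and assembling the isometry from blocks are steps shared with \cite{BGKM}.

\section{Symmetric forms and their reductions}\label{sec:forms}
Write $\langle c_1,\dots,c_n\rangle$ for the diagonal form with entries $c_i$. The following classification is classical,
see \cite{Wall}. We include its proof to keep the paper self-contained.

\begin{lemma}\label{lem:class}
A non-zero $p^k$-form $B$ is isometric to $\langle1,\dots,1,c\rangle$ for any unit $c$ with $\chi(c)=\chi(\det B)$.
\end{lemma}
\begin{proof}
Some $\beta(x,y)$ is a unit, so $\beta(z,z)$ is a unit for one of $z=x,\,y,\,x+y$. Any such $z$ spans an orthogonal
summand, and by induction $B\cong\langle c_1,\dots,c_n\rangle$. A unit that is a square modulo $p$ is a square, because the group
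$1+p\Z_{p^k}$ has odd order. This settles $n=1$. If $n\ge2$, then $c_1x^2$ and $1-c_2y^2$ each take $(p+1)/2$ values modulo $p$, so they
share a value, and $\beta(z,z)\equiv1\pmod p$ for some $z$. Rescale $z$ so that $\beta(z,z)=1$, split it off, and use induction.
\end{proof}

Thus a form of even rank is determined by its rank and index. Both indices occur in each positive even rank, and the index is
multiplicative under orthogonal sums of forms of even rank. Moreover,
\begin{equation}\label{eq:split}
\text{if }\rank B_0<\rank B,\quad\text{then}\quad B\cong B_0\oplus\langle1,\dots,1,\det B/\det B_0\rangle.
\end{equation}

The reduction $B/pB$ is a $p$-form with the same rank and the same $\chi(\det)$ as $B$. Hence the next lemma reduces
Theorem~\ref{thm:main} to the case $k=1$.

\begin{lemma}\label{lem:reduction}
Let $N$ be prime to $p$. A $p^k$-form $B$ has an isometry of order $N$ if and only if $B/pB$ has one. The same is true for
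isometries of order $N$ fixing only $0$.
\end{lemma}
\begin{proof}
An automorphism $\phi$ of $B$ fixes only $0$ if and only if $\phi-1$ is bijective, that is, $\det(\phi-1)\not\equiv0\pmod p$.
So $\phi$ has this property exactly when its reduction does.
The reduction map $GL_n(\Z_{p^k})\to GL_n(\Z_p)$ is onto, and its kernel has order $p^{(k-1)n^2}$. Hence an isometry
of order $N$ reduces to an isometry of order $N$.

Conversely, let $\bar\phi$ be an isometry of $B/pB$ of order $N$, and lift it to any automorphism $\psi$ of $B$. As $\psi^N$ lies in the
kernel, $\psi^{Np^j}=1$ for all large $j$. Choose such a $j$ with $p^j\equiv1\pmod N$. Then $\phi=\psi^{p^j}$ lifts $\bar\phi$
and has order $N$. It preserves the form
\[\beta'(x,y)=\frac1N\sum_{i=0}^{N-1}\beta(\phi^ix,\phi^iy).\]
Since $\bar\phi$ is an isometry, $\beta'\equiv\beta\pmod p$. So $\beta'$ is non-degenerate, and $(B,\beta')\cong(B,\beta)$ by
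Lemma~\ref{lem:class}.
\end{proof}

\section{Gauss sums and orbits of isometries}\label{sec:gauss}
Let $\omega=e^{2\pi i/p}$, and for $a\in\Z_p\setminus\{0\}$ put $\gamma(a)=\sum_{t\in\Z_p}\omega^{at^2}$.
We need the identities (see \cite[Chapter 6]{IR})
\begin{equation}\label{eq:gauss}
\gamma(a)=\chi(a)\gamma(1),\qquad \gamma(1)^2=\chi(-1)p.
\end{equation}

\begin{proposition}\label{prop:gauss}
Let $N>2$. Suppose that a $p$-form $B$ has an isometry all of whose orbits in $B\setminus\{0\}$ have size divisible by $N$.
Then $B$ satisfies~\eqref{eq:key}.
\end{proposition}
\begin{proof}
Write $B\cong\langle c_1,\dots,c_n\rangle$. For $a\in\Z_p\setminus\{0\}$ we have
\[G(a):=\sum_{x\in B}\omega^{a\beta(x,x)}=\prod_{i=1}^n\gamma(ac_i)=\chi(a)^n\,\chi(\det B)\,\gamma(1)^n.\]
The summand is constant on orbits and equals $1$ at $x=0$, so $G(a)\equiv1$ modulo $N\Z[\omega]$.
Note that $N\Z[\omega]\cap\Z=N\Z$, since a rational algebraic integer is an integer.

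If $n$ were odd, a non-square $a$ would give $0=G(1)+G(a)\equiv2\pmod N$, which is false. So $n=2h$, and
$\epsilon(B)p^h=G(1)\equiv1\pmod N$.
\end{proof}

\section{Construction of isometries with free orbits}\label{sec:free}
We turn to the converse of Proposition~\ref{prop:gauss}.

\begin{proposition}\label{prop:free}
Let $N>2$. A non-zero $p$-form $B$ satisfying~\eqref{eq:key} has an isometry of order $N$ all of whose orbits in $B\setminus\{0\}$
have size $N$.
\end{proposition}
\begin{proof}
Let $F$ be the field with $p^h$ elements. Since $N$ divides $p^{2h}-1$, the quadratic extension of $F$ contains an element $\zeta$ of
multiplicative order $N$. By~\eqref{eq:key} we have $\zeta^{p^h}=\zeta^{\pm1}$, so $\tau=\zeta+\zeta^{-1}$ lies in $F$. On $V=F^2$ put
\[Q(x,y)=x^2-\tau xy+y^2,\qquad \phi(x,y)=(y,\tau y-x).\]
Substitution gives $Q\circ\phi=Q$. The characteristic polynomial of $\phi$ is $t^2-\tau t+1$, and its roots $\zeta,\zeta^{-1}$ are distinct
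because $N>2$. Hence $\phi^N=1$, and $1$ is not an eigenvalue of $\phi^j$ for $0<j<N$. So all orbits in $V\setminus\{0\}$ have size $N$.

The symmetric $F$-bilinear form $b$ with $b(v,v)=Q(v)$ is non-degenerate, as $\tau^2-4=(\zeta-\zeta^{-1})^2\neq0$.
Choose any non-zero $\Z_p$-linear map $\ell\colon F\to\Z_p$. For $v\neq0$ the map $b(v,\cdot)$ is onto $F$, so $\ell\circ b$ is
non-degenerate too. Thus $(V,\ell\circ b)$ is a $p$-form of rank $2h$, and $\phi$ is an isometry of it.

Proposition~\ref{prop:gauss} now gives $\epsilon(V)\equiv p^h\equiv\epsilon(B)\pmod N$. As $N>2$, the two indices are equal, so $V\cong B$.
\end{proof}

\section{Isometries of order $q^r$}\label{sec:proof}
Abbreviate $m=[q|p]$, $\eta=\eta(q)$ and $D=q^{\wt r}$. Since $D$ is odd, $\eta^D=\eta$. We first solve the congruence in~\eqref{eq:key}.

\begin{lemma}\label{lem:arith}
Let $h>0$ and $\epsilon=\pm1$. Then $p^h\equiv\epsilon\pmod q$ if and only if $h=md$ and $\epsilon=\eta^d$ for some integer $d$.
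In that case, $p^h\equiv\epsilon\pmod{q^r}$ if and only if $D$ divides $d$.
\end{lemma}
\begin{proof}
Write $h=md+j$ with $0\le j<m$. Then $p^h\equiv\eta^dp^j\pmod q$, and the first claim follows from the minimality of $m$.

Let $\nu$ be the $q$-adic valuation and put $u=\eta p^m\equiv1\pmod q$. As $q\nmid u+1$, we have $\nu(u-1)=\nu(u^2-1)=s$.
For $w\equiv 1\pmod q$ the binomial theorem gives $\nu(w^i-1)=\nu(w-1)$ if $q\nmid i$, and $\nu(w^q-1)=\nu(w-1)+1$ because $q$ is odd.
Hence $\nu(\epsilon p^h-1)=\nu(u^d-1)=s+\nu(d)$. This is at least $r$ exactly when $D$ divides $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} we may assume that $k=1$.

\emph{Necessity.} Let $\phi$ be an isometry of order $q^r$. Put $\psi=\phi^{q^{r-1}}$ and $W=(\psi-1)B$. This subspace is non-zero
and $\phi$-invariant. Its orthogonal complement is the fixed space $\Fix\psi$, because $\beta((\psi-1)x,y)=\beta(x,(\psi^{-1}-1)y)$.
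The operator $1+\psi+\dots+\psi^{q-1}$ vanishes on $W$ and is multiplication by $q$ on $\Fix\psi$, so $W\cap\Fix\psi=0$.
Therefore $W$ is a $p$-form. Every non-trivial subgroup of $\langle\phi\rangle$ contains $\psi$, so all orbits of $\phi$ in $W\setminus\{0\}$ have
size $q^r$.

By Proposition~\ref{prop:gauss} with $N=q^r$ and Lemma~\ref{lem:arith}, $W$ has rank $2md'$ and index $\eta^{d'}$ for a positive
multiple $d'$ of $D$. Hence $n\ge2mD$, and in the case of equality $B=W$ has index $\eta^D=\eta$. This is the condition in (a).

If $\phi$ fixes only $0$, then all its orbits in $B\setminus\{0\}$ have size divisible by $q$. The same two results with $N=q$
give $n=2md$ and $\epsilon(B)=\eta^d$, and $d\ge D$ because $n\ge2mD$. This is the condition in (b).

\emph{Sufficiency.} Let $B_0$ be the form of rank $2mD$ and index $\eta=\eta^D$. By Lemma~\ref{lem:arith} and
Proposition~\ref{prop:free}, it has an isometry $\phi_0$ of order $q^r$ fixing only $0$. Under the condition in (a) or in (b),
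either $B\cong B_0$ and we are done, or $n>2mD$ and $B\cong B_0\oplus B_1$ with $B_1\neq0$, by~\eqref{eq:split}.

For (a), take $\phi_0\oplus\mathrm{id}$. For (b), the form $B_1$ has rank $2m(d-D)$ and index $\eta^{d-D}$. By Lemma~\ref{lem:arith} and
Proposition~\ref{prop:free}, it has an isometry $\phi_1$ of order $q$ fixing only $0$. Take $\phi_0\oplus\phi_1$.
\end{proof}

\section{Example. An isometry of order five}\label{sec:example}
By \cite[Section 10]{BGKM}, the double branched cover of the $5$-periodic knot $10_{123}$ gives an $11$-form of rank $2$ and determinant
$32\equiv-1\pmod{11}$. Its index is $1$, so for $N=5$ condition~\eqref{eq:key} reads $11\equiv1\pmod5$.
In Section~\ref{sec:free} we can take $\zeta=3\in\Z_{11}$, so that $\tau=3+4=7$. In suitable coordinates the form is therefore
$x^2-7xy+y^2$, and $(x,y)\mapsto(y,7y-x)$ is an isometry of order $5$ fixing only $0$.

\end{document}
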